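# A short proof of the Bertram–Neeb structure theorem for 3-filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram and Neeb proved that two transversal inner 3-filtrations of a Lie algebra come from an inner 3-grading, and that the filtrations transversal to a given one form an affine space. This realizes the projective completion of a Jordan pair as a space of filtrations. We prove both assertions at once, in the original generality, by writing down the affine coordinate of a filtration as the solution of one linear equation. The same equation is their fractional quadratic formula for the action of automorphisms. It also leads to a Lie-theoretic proof of the symmetry principle for Bergman operators, which they left open.

## 1. The theorem and earlier proofs

Throughout, $\mathbb K$ is a commutative ring in which $2$ and $3$ are invertible, and $\mathfrak g$ is any Lie algebra over $\mathbb K$.

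A *3-filtration* $\mathfrak f=(\mathfrak f_1,\mathfrak f_0)$ is a pair of submodules $\mathfrak f_1\subset\mathfrak f_0$ with $[\mathfrak f_i,\mathfrak f_j]\subset\mathfrak f_{i+j}$, where $\mathfrak f_i=0$ for $i\ge2$ and $\mathfrak f_i=\mathfrak g$ for $i\le-1$. Two 3-filtrations are *transversal*, written $\mathfrak e\top\mathfrak f$, if
$$\mathfrak g=\mathfrak f_1\oplus\mathfrak e_0=\mathfrak f_0\oplus\mathfrak e_1 .$$

An *Euler operator* is an element $E\in\mathfrak g$ with $(\operatorname{ad}E)^3=\operatorname{ad}E$. The eigenspaces of $\operatorname{ad}E$ form an *inner 3-grading* $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_0\oplus\mathfrak g_{-1}$. This grading gives two transversal filtrations
$$\mathfrak f^\pm=\mathfrak f^\pm(E)=(\mathfrak g_{\pm1},\ \mathfrak g_{\pm1}\oplus\mathfrak g_0),$$
from which it is recovered by
$$\mathfrak g_{\pm1}=\mathfrak f^\pm_1,\qquad \mathfrak g_0=\mathfrak f^+_0\cap\mathfrak f^-_0. \tag{1}$$
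Filtrations of this form are called *inner*. We write $\mathfrak f^\top$ for the set of inner 3-filtrations transversal to $\mathfrak f$. For $x\in\mathfrak f_1$, put $\exp(x)=1+\operatorname{ad}x+\frac12(\operatorname{ad}x)^2$.

**Theorem A** ([BN, Theorem 1.6]).

1. *Two inner 3-filtrations $\mathfrak f,\mathfrak e$ are transversal if and only if $(\mathfrak f,\mathfrak e)=(\mathfrak f^+(E),\mathfrak f^-(E))$ for some Euler operator $E$. Thus inner 3-gradings correspond bijectively to transversal pairs of inner 3-filtrations.*
2. *For every inner 3-filtration $\mathfrak f$, the action $x\cdot\mathfrak e=\exp(x)\mathfrak e$ of $(\mathfrak f_1,+)$ on $\mathfrak f^\top$ is simply transitive. Thus $\mathfrak f^\top$ is canonically an affine space over $\mathbb K$.*

### Earlier proofs

Numbering and comparisons refer to the arXiv versions of the papers cited.

The shortest proof I know in this generality is that of Bertram and Neeb. It consists of three arguments.

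- For part 1, they choose an auxiliary grading adapted to $\mathfrak e$ and conjugate an Euler operator of $\mathfrak f$ into $\mathfrak e_0$. They then identify $\mathfrak e$ using invariance and the action on $\mathfrak g/\mathfrak f_0$.
- For transitivity, they apply part 1 and repeat the normalization.
- For freeness, they make a separate commutator computation.

They credit related arguments to Kaup [K] and Upmeier [U]. The projective completion itself goes back to Faulkner [F]; see also Loos [L2].

Chenal [C1, C2] extended the theorem to longer gradings. The proof in [C2], for $\mathbb Q\subset\mathbb K$, first builds a grading from the two flags using [BL], and then conjugates gradings by successive approximation. Innerness is a further step. For parabolic subalgebras in characteristic zero, the related fact that the unipotent radical acts simply transitively on the lifts of the grading element appears in [CN, §3].

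### What is new

Moving an Euler operator into $\mathfrak e_0$ and using invariance is an idea from [BN]. The simplification here is to turn that step into an equivalence:
$$\mathfrak e=\exp(x)\mathfrak f^-\iff E-x\in\mathfrak e_0 .$$
The right side is a linear equation for $x$, and it has exactly one solution by the definition of transversality. Existence, transitivity and freeness therefore become a single statement. The auxiliary grading, the quotient module, the second normalization and the freeness computation are not needed, and neither is any induction.

The equation also computes $x$, which gives a larger saving. In [BN], the formula for the action of $\operatorname{Aut}\mathfrak g$ (Theorem 2.8) is derived through a big cell decomposition, associated bundles and a transformation law for vector fields. Here it is the same equation written in components.

Section 2 is the complete proof of Theorem A. Section 3 deduces that formula and the realization of the projective completion. Section 4 gives two further applications. No result from the literature is used in the proofs.

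## 2. Proof of Theorem A

Fix an Euler operator $E$, and put $D=\operatorname{ad}E$ and $\mathfrak f^\pm=\mathfrak f^\pm(E)$. We first check the routine facts needed for the statement to make sense.

**The grading.** The projections onto the eigenspaces of $D$ are $\operatorname{pr}_{\pm1}=\frac12(D^2\pm D)$ and $\operatorname{pr}_0=1-D^2$. Hence every $D$-stable submodule is *graded*: it is the sum of its intersections with the $\mathfrak g_i$. Since $D$ is a derivation and $Dy=\pm2y$ forces $6y=0$, we have $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$ with $\mathfrak g_{\pm2}=0$. Also $E\in\mathfrak g_0$.

**The exponential.** The operators $\operatorname{ad}x$, for $x\in\mathfrak g_1$, commute, and any product of three of them vanishes. So $\exp(x+y)=\exp(x)\exp(y)$. With $\delta=\operatorname{ad}x$, Leibniz's rule gives
$$[\exp(x)a,\exp(x)b]=\sum_{n\le4}\frac{\delta^n[a,b]}{n!}=\exp(x)[a,b].$$
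Thus $\exp(x)$ is an automorphism. It fixes $\mathfrak f^+$, so it preserves transversality to $\mathfrak f^+$. Since $[x,E]=-x$, we have $\exp(x)E=E-x$.

**Lemma.** *Let $\mathfrak e$ be any 3-filtration transversal to $\mathfrak f^+$, and let $x\in\mathfrak g_1$. Then*
$$\mathfrak e=\exp(x)\mathfrak f^-\iff E-x\in\mathfrak e_0. \tag{$*$}$$

*Proof.* Replacing $\mathfrak e$ by $\exp(-x)\mathfrak e$, we may assume $x=0$. Clearly $E\in\mathfrak f^-_0$. Conversely, if $E\in\mathfrak e_0$, then $\mathfrak e_0$ and $\mathfrak e_1$ are $D$-stable, hence graded. The only graded complement of $\mathfrak g_1$ is $\mathfrak g_0\oplus\mathfrak g_{-1}$, and the only graded complement of $\mathfrak g_1\oplus\mathfrak g_0$ is $\mathfrak g_{-1}$. So $\mathfrak e=\mathfrak f^-$. ∎

*Proof of Theorem A.* Write $\mathfrak f=\mathfrak f^+(E)$ and let $\mathfrak e\top\mathfrak f$. Since $\mathfrak g=\mathfrak g_1\oplus\mathfrak e_0$, exactly one $x\in\mathfrak g_1$ satisfies $E-x\in\mathfrak e_0$. By $(*)$, the orbit map $x\mapsto\exp(x)\mathfrak f^-$ is a bijection $\mathfrak f_1\to\mathfrak f^\top$. This is part 2.

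For this $x$, the pair $(\mathfrak f,\mathfrak e)=\exp(x)(\mathfrak f^+,\mathfrak f^-)$ belongs to the Euler operator $\exp(x)E$. The converse is clear, and the grading is unique by (1). This is part 1. ∎

The proof never assumes that $\mathfrak e$ is inner. It shows that every 3-filtration transversal to an inner one is itself inner.

## 3. The projective completion

Keep $E$ fixed. Identify $x\in\mathfrak g_1$ with $\exp(x)\mathfrak f^-$, so that $\mathfrak g_1$ becomes the affine chart $V^+=(\mathfrak f^+)^\top$. For $g\in\operatorname{Aut}\mathfrak g$ and $x\in\mathfrak g_1$, put $a=g\exp(x)$ and, as in [BN],
$$d_g(x)=\operatorname{pr}_1a^{-1}|_{\mathfrak g_1},\qquad c_g(x)=\operatorname{pr}_{-1}a|_{\mathfrak g_{-1}},\qquad n_g(x)=\operatorname{pr}_1a^{-1}E .$$
These are polynomials of degree at most two in $x$.

**Theorem B** ([BN, Theorem 2.8]). *We have $g\cdot x\in V^+$ if and only if $d_g(x)$ and $c_g(x)$ are invertible. In that case $g\cdot x=d_g(x)^{-1}n_g(x)$.*

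*Proof.* The point $g\cdot x$ is the filtration $\mathfrak e=a\mathfrak f^-$. A submodule is a complement of the kernel of a linear surjection exactly when the surjection restricts to a bijection on it. Since $\mathfrak e_0=\ker(\operatorname{pr}_1a^{-1})$ and $\mathfrak f^+_0=\ker\operatorname{pr}_{-1}$, this gives
$$
\begin{aligned}
\mathfrak g=\mathfrak g_1\oplus\mathfrak e_0&\iff d_g(x)\text{ is invertible},\\
\mathfrak g=\mathfrak f^+_0\oplus\mathfrak e_1&\iff c_g(x)\text{ is invertible}.
\end{aligned}\tag{2}
$$
By $(*)$, the coordinate $y$ of $\mathfrak e$ satisfies $\operatorname{pr}_1a^{-1}(E-y)=0$, that is, $n_g(x)=d_g(x)y$. ∎

Let $U^\pm=\exp(\mathfrak g_{\pm1})$, and let $G=\langle U^+,U^-\rangle$ be the projective elementary group. Let $L$ be the group of automorphisms of $\mathfrak g$ commuting with $D$. It normalizes $U^\pm$, because $h\exp(x)h^{-1}=\exp(hx)$. Put
$$H=G\cap L,\qquad P^\pm=U^\pm H=HU^\pm,\qquad X^\pm=G/P^\mp .$$
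The pair $(X^+,X^-)$ is the *projective completion* of the Jordan pair $(\mathfrak g_1,\mathfrak g_{-1})$. Its *remote* pairs are the pairs $(gP^-,gP^+)$ with $g\in G$.

**Theorem C** ([BN, Theorem 1.12]).

1. *The stabilizers in $G$ of $\mathfrak f^\pm$ and of $(\mathfrak f^-,\mathfrak f^+)$ are $P^\pm$ and $H$. Hence $X^\pm\cong G\mathfrak f^\mp$, and $G/H$ is the orbit of the grading. Moreover $P^+\cap P^-=H$, $P^\pm\cap U^\mp=\{1\}$, and*
$$P^\pm=\{g\in G: gDg^{-1}-D\in\operatorname{ad}\mathfrak g_{\pm1}\}=\{g\in G: gE-E\in\mathfrak z(\mathfrak g)+\mathfrak g_{\pm1}\},$$
*where $\mathfrak z(\mathfrak g)$ is the centre.*
2. *A pair in $X^+\times X^-$ is remote if and only if it is transversal.*
3. *For $\mathfrak e\in X^-$, the set $\mathfrak e^\top$ lies in $X^+$ and is an affine space with translation group $\mathfrak e_1$.*
4. *The map $(v,h,w)\mapsto\exp(v)h\exp(w)$ is a bijection from $\mathfrak g_1\times H\times\mathfrak g_{-1}$ onto*
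$$\{g\in G:g\mathfrak f^-\in V^+\}=\{g\in G: d_g(0)\text{ and }c_g(0)\text{ are invertible}\}.$$
5. *The sets $X^\pm$ and the set of remote pairs are stable under $L$. In particular, they are stable under the extended group generated by $G$ and the dilations $r\operatorname{pr}_1+\operatorname{pr}_0+r^{-1}\operatorname{pr}_{-1}$, $r\in\mathbb K^\times$.*

*Proof.* This is the formal orbit–stabilizer consequence of Theorem A, as in [BN].

*Part 1.* By (1), $L$ is the stabilizer of $(\mathfrak f^-,\mathfrak f^+)$ in $\operatorname{Aut}\mathfrak g$. The stabilizer of $\mathfrak f^\pm$ in $G$ acts on $(\mathfrak f^\pm)^\top$. Its subgroup $U^\pm$ is simply transitive there, and the point $\mathfrak f^\mp$ has stabilizer $H$. So the stabilizer of $\mathfrak f^\pm$ is $U^\pm H=HU^\pm$, with unique factorization in either order. The two intersection formulas follow.

For $v\in\mathfrak g_{\pm1}$ and $g\in G$, the condition $g\in\exp(v)H$ says that $gDg^{-1}=\operatorname{ad}(E\mp v)$. Since $gDg^{-1}=\operatorname{ad}(gE)$, this gives both descriptions of $P^\pm$.

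*Parts 2 and 3.* For $g\in G$, Theorem A gives $(g\mathfrak f^+)^\top=gU^+\mathfrak f^-\subset X^+$, with its affine structure. The transversal pairs are therefore the pairs $(gu\mathfrak f^-,g\mathfrak f^+)=gu(\mathfrak f^-,\mathfrak f^+)$ with $g\in G$ and $u\in U^+$. These are exactly the remote pairs.

*Part 4.* We have $g\mathfrak f^-\in V^+$ if and only if $g\in\exp(v)P^-$ for some $v\in\mathfrak g_1$, which is then unique. Now use the unique factorization $P^-=HU^-$ and Theorem B.

*Part 5.* The group $L$ normalizes $G$, fixes $\mathfrak f^\pm$, and contains the dilations. ∎

## 4. Two further applications

Nothing above depends on this section.

### The symmetry principle

For $x\in\mathfrak g_1$ and $w\in\mathfrak g_{-1}$, the *Bergman operators* are
$$
\begin{aligned}
B_+(x,w)&=d_{\exp(w)}(x)=1+\operatorname{ad}x\operatorname{ad}w+\tfrac14(\operatorname{ad}x)^2(\operatorname{ad}w)^2&&\text{on }\mathfrak g_1,\\
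B_-(w,x)&=c_{\exp(w)}(x)=1+\operatorname{ad}w\operatorname{ad}x+\tfrac14(\operatorname{ad}w)^2(\operatorname{ad}x)^2&&\text{on }\mathfrak g_{-1}.
\end{aligned}
$$
The symmetry principle of Jordan theory [L1, Proposition I.3.3] says that one is invertible if and only if the other is. Bertram and Neeb remark that they know no Lie-theoretic proof [BN, §3.3]. The proof of our Lemma treats $\mathfrak e_0$ independently of $\mathfrak e_1$, and this leads to such a proof, valid for all of $G$.

**Theorem D.** *For $g\in G$ and $x\in\mathfrak g_1$, the operator $d_g(x)$ is invertible if and only if $c_g(x)$ is. Equivalently, on $X^+\times X^-$ each of the two direct sum conditions defining transversality implies the other.*

*Proof.* The two formulations are equivalent by (2) and $G$-invariance. Put $a=g\exp(x)\in G$ and $\mathfrak p=\mathfrak g_0\oplus\mathfrak g_{-1}$. Replacing $(E,a)$ by $(-E,a^{-1})$ interchanges the two operators, so it suffices to prove one implication.

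Assume that $d_g(x)$ is invertible, that is, $\mathfrak g=\mathfrak g_1\oplus a\mathfrak p$. Choose $y\in\mathfrak g_1$ with $E-y\in a\mathfrak p$, and put $b=\exp(-y)a$. The subalgebra $b\mathfrak p$ contains $E$, so it is a graded complement of $\mathfrak g_1$. Hence $b\mathfrak p=\mathfrak p$.

We claim that $b\mathfrak g_{-1}\subset\mathfrak g_{-1}$ for every $b\in G$ with $b\mathfrak p=\mathfrak p$. Applied to $b$ and $b^{-1}$, the claim gives $b\mathfrak f^-=\mathfrak f^-$. Then $a\mathfrak f^-=\exp(y)\mathfrak f^-$ is transversal to $\mathfrak f^+$, and $c_g(x)$ is invertible by (2).

To prove the claim, decompose $F=bE\in\mathfrak p$ as $F=F_0+F_{-1}$. The degree-zero part of the identity $(\operatorname{ad}F)^3=\operatorname{ad}F$ shows that $F_0$ is an Euler operator. Applying $b$ to $(D-1)\mathfrak g\subset\mathfrak p$ gives $(\operatorname{ad}F-1)\mathfrak g\subset\mathfrak p$, so $\operatorname{ad}F_0$ is the identity on $\mathfrak g_1$. Consequently
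$$[\mathfrak g_1,\mathfrak g]\subset\ker(\operatorname{ad}F_0-1)\oplus\ker(\operatorname{ad}F_0). \tag{3}$$

Now let $z=z_0+z_{-1}\in b\mathfrak g_{-1}\subset\mathfrak p$. From $[F,z]=-z$ we get $[F_0,z_0]=-z_0$. The submodule $\mathfrak g_1\oplus[\mathfrak g_1,\mathfrak g_{-1}]\oplus\mathfrak g_{-1}$ contains $[\mathfrak g_{\pm1},\mathfrak g]$, so it is $G$-stable and contains $z$. Thus $z_0\in[\mathfrak g_1,\mathfrak g_{-1}]$, and (3) forces $z_0=0$. ∎

Theorem D fails for general automorphisms, so Theorem B needs both conditions. For an example, let $\mathfrak g$ be the direct product of two Lie algebras with bases $s_i,t_i$ and brackets $[s_i,t_i]=-t_i$, for $i=1,2$. Take $E=s_1$, so that $\mathfrak g_1=0$ and $\mathfrak g_{-1}=\mathbb Kt_1$. If $g$ swaps the two factors, then $d_g(0)$ is trivially invertible, while $c_g(0)=0$.

### Longer gradings

The proof in Section 2 also gives the parametrization for inner gradings of any length found in [C1, C2].

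**Proposition.** *Let $\mathbb Q\subset\mathbb K$, and let $\mathfrak g=\bigoplus_{|i|\le k}\mathfrak g_i$ with $\operatorname{ad}E=i$ on $\mathfrak g_i$. Put $\mathfrak f^\pm_j=\bigoplus_{i\ge j}\mathfrak g_{\pm i}$. Let $\mathfrak e$ be a Lie algebra filtration with $\mathfrak g=\mathfrak f^+_j\oplus\mathfrak e_{1-j}$ for all $j$. Then $\mathfrak e=e^{\operatorname{ad}x}\mathfrak f^-$ for exactly one $x\in\mathfrak f^+_1$. In particular, $(\mathfrak f^+,\mathfrak e)$ comes from the inner grading defined by $e^{\operatorname{ad}x}E$.*

*Proof.* The eigenprojections are again polynomials in $\operatorname{ad}E$. So the proof of the Lemma shows that $\mathfrak e=e^{\operatorname{ad}x}\mathfrak f^-$ if and only if $e^{\operatorname{ad}x}E\in\mathfrak e_0$. The coset $E+\mathfrak f^+_1$ meets $\mathfrak e_0$ in exactly one point. Finally, $x\mapsto e^{\operatorname{ad}x}E$ is a bijection from $\mathfrak f^+_1$ onto this coset, because its component of degree $j\ge1$ is $-jx_j$ plus terms involving only $x_1,\dots,x_{j-1}$. ∎

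## References

[BL] W. Bertram and H. Löwe, *Inner ideals and intrinsic subspaces of linear pair geometries*, arXiv:math/0606448.

[BN] W. Bertram and K.-H. Neeb, *Projective completions of Jordan pairs. Part I: The generalized projective geometry of a Lie algebra*, J. Algebra **277** (2004), 474–519; arXiv:math/0306272.

[CN] D. M. J. Calderbank and P. Noppakaew, *Parabolic subalgebras, parabolic buildings and parabolic projection*, arXiv:1607.00370.

[C1] J. Chenal, *Generalized flag geometries and manifolds associated to short $\mathbb Z$-graded Lie algebras in arbitrary dimension*, C. R. Acad. Sci. Paris, Ser. I **347** (2009), 21–25.

[C2] J. Chenal, *Generalized flag geometries associated with $(2k+1)$-graded Lie algebras*, arXiv:1007.4076.

[F] J. R. Faulkner, *Stable range and linear groups for alternative rings*, Geom. Dedicata **14** (1983), 177–188.

[K] W. Kaup, *A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces*, Math. Z. **183** (1983), 503–529.

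[L1] O. Loos, *Jordan Pairs*, Lecture Notes in Math. **460**, Springer, 1975.

[L2] O. Loos, *Elementary groups and stability for Jordan pairs*, K-Theory **9** (1995), 77–116.

[U] H. Upmeier, *Symmetric Banach Manifolds and Jordan $C^*$-Algebras*, North-Holland, 1985.
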